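\documentclass[11pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Expect}{\mathrm{E}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\ADD}{\mathrm{ADD}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\ANO}{\mathrm{ANO}}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}

\begin{document}
\title{A Short Proof of Asymptotic Optimality for Data-Efficient Quickest Change Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Banerjee and Veeravalli that their two-threshold algorithm is asymptotically optimal for Bayesian quickest change detection with on-off observation control. The proof starts from the fact that, under any observation control, the \textit{a posteriori} probability of no change has the same mean as the prior probability of no change. Markov's inequality then shows both that the algorithm soon stops skipping observations and that its stopping time has a geometric tail. The weak law of large numbers completes the upper bound on the delay, and a change of measure gives the matching lower bound for all policies. The optimality proof uses no renewal theory, no overshoot analysis and no decomposition into cycles, and it assumes only a finite Kullback--Leibler divergence. In the non-arithmetic case we also recover the exact asymptotic probability of false alarm, using only the overshoot theorem for ordinary random walks.
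\end{abstract}

\section{Introduction}
\label{sec:Intro}
In Shiryaev's quickest change detection problem \cite{Shiryaev}, the density of a sequence of observations switches from $f_0$ to $f_1$ at a geometrically distributed time. The switch is to be announced with the least average delay that is compatible with a given probability of false alarm $\alpha$. When observations are expensive, as they are for a battery operated sensor or in industrial inspection, one also wants to use few of them while nothing has changed.

Banerjee and Veeravalli \cite{BV} modeled this by letting the decision maker skip observations, with a bound $\beta$ on the average number taken before the change. Their algorithm takes an observation only when the \textit{a posteriori} probability of change is at least a lower threshold, and stops when this probability exceeds an upper threshold. Their main result \cite[Theorem 7]{BV} is that, for each fixed $\beta$, the delay of this algorithm is asymptotically the smallest possible as $\alpha\to0$. In \cite[Theorem II.1]{BVminimax} they restate it together with the exact asymptotics of the probability of false alarm, and note that the delay formula alone gives optimality. Related problems with costly or rationed observations are studied in \cite{Prem,Geng,Dalang}.

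The proof in \cite{BV} splits the path after the change into cycles around the lower threshold, according to three cases for the state at the change point. It compares the time spent in these cycles with the passage times of two modified Shiryaev recursions, and evaluates the Shiryaev passage time by nonlinear renewal theory. The lower bound is taken from Tartakovsky and Veeravalli \cite{TV} and from the optimality of the Shiryaev algorithm.

Our aim is to show that these steps can all be avoided. We do not condition on the change point, and work instead under the Bayesian measure, where the mean of the posterior is known exactly whatever the control does. The resulting tail bound (Lemma~\ref{lem:tail}) replaces both the cycle analysis and the renewal theory. The proof of optimality consists of three short lemmas and Theorem~\ref{thm:delay}, and quotes nothing from the change detection literature.

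The individual tools are classical. Bickel and Yahav \cite{BY} used a bound on the expected posterior risk to control expected stopping times in sequential estimation. The linear growth of the log posterior odds underlies \cite{TV} and \cite{DPY}, and Ford, James and Molloy \cite{FJM} study how the geometric prior drives down the posterior probability of no change. Our lower bound is Wald's argument for the expected sample size of a sequential test \cite{Wald}, adapted to the prior. Its asymptotic form is in \cite{TV}, and Lo and Bloch \cite{LB} give a related non-asymptotic bound for covert sensing. The appendix uses the device of Lai and Siegmund \cite{LS} of freezing a perturbation at a fixed time. What we contribute is the observation that one application of Markov's inequality disposes of the observation control, and the short proof that follows from it.

Section~\ref{sec:Model} recalls the problem and the algorithm. Section~\ref{sec:Analysis} analyzes the false alarm probability, the delay and the observation cost, and Section~\ref{sec:Opt} deduces asymptotic optimality.

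\section{Problem Formulation and the Two-threshold Algorithm}
\label{sec:Model}
We use the model of \cite{BV}. Fix $0<\rho<1$ and $0\le\pi_0<1$, and put $q=|\log(1-\rho)|$. The change point $\Gamma$ takes values in $\{0,1,2,\ldots\}$, with
\[
\Prob(\Gamma>k)=(1-\pi_0)e^{-qk},\qquad k\ge0 .
\]
In particular $\Expect[\Gamma]\le1/\rho$. Given $\Gamma$, the variables $X_1,X_2,\ldots$ are independent, and $X_k$ has density $f_0$ if $k<\Gamma$ and $f_1$ if $k\ge\Gamma$. We write $\Prob_1$ and $\Prob_\infty$ for the laws under which all the $X_k$ are i.i.d.\ with density $f_1$ and $f_0$, respectively. Let
\[
L=f_1/f_0,\qquad D=\Expect_1[\log L(X_1)],\qquad Y_k=\log L(X_k)+q .
\]
We assume throughout that $D<\infty$. This is implicit in the delay formula of \cite{BV} and explicit in \cite{BVminimax}. It implies that $L(X_k)<\infty$ a.s. Since $\Expect_1[(\log L(X_1))^-]\le\Expect_1[1/L(X_1)]\le1$, the $Y_k$ are integrable under $\Prob_1$, with mean $D+q>0$.

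Let $S_k=1$ if $X_k$ is observed and $S_k=0$ if it is skipped. Let $I_k$ consist of $S_1,\ldots,S_k$ and the values observed up to time $k$. A policy $\gamma$ chooses each $S_{k+1}$ as a function of $I_k$, together with a stopping time $\tau$ for $\{I_k\}$. Its average detection delay, probability of false alarm and average number of observations before the change are
\[
\ADD=\Expect[(\tau-\Gamma)^+],\qquad
\PFA=\Prob(\tau<\Gamma),\qquad
\ANO=\Expect\Bigg[\sum_{k=1}^{\min\{\tau,\Gamma-1\}}S_k\Bigg].
\]
For $0<\alpha<1$ and $\beta>0$, the problem is to minimize $\ADD$ over
\[
\Delta(\alpha,\beta)=\{\gamma:\ \PFA(\gamma)\le\alpha,\ \ANO(\gamma)\le\beta\}.
\]

Let $p_k=\Prob(\Gamma\le k\,|\,I_k)$ and $Z_k=\log\frac{p_k}{1-p_k}\in[-\infty,\infty)$. Bayes' rule gives $e^{Z_k}=e^{q}(e^{Z_{k-1}}+\rho)L(X_k)^{S_k}$. Hence
\begin{equation}
\label{eq:rec}
Z_k=Z_{k-1}+Y_k+\log\big(1+\rho e^{-Z_{k-1}}\big)\qquad\text{if } S_k=1 \text{ and } Z_{k-1}>-\infty .
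\end{equation}

\begin{algorithm}[Two-threshold policy $\gamma(a,b)$, \cite{BV}]
Given $a\in\mathbb{R}$ and $b\in[-\infty,\infty)$, start from $p_0=\pi_0$ and set
\[
S_{k+1}=\indic_{\{Z_k\ge b\}},\qquad \tau=\inf\{k\ge1: Z_k>a\}.
\]
\end{algorithm}

The corresponding thresholds for $p_k$ are $A=1/(1+e^{-a})$ and $B=1/(1+e^{-b})$. The algorithm is stated in \cite{BV} for $\pi_0=0$, and $b=-\infty$ gives the Shiryaev algorithm. We let the sampling rule run on after $\tau$. This changes none of the three metrics, and it makes $\{Z_k\}_{k\ge0}$ a process that does not depend on $a$.

\section{Asymptotic Analysis of $\gamma(a,b)$}
\label{sec:Analysis}
There are two obstacles to computing the delay. The statistic $Z_k$ may return below $b$, where observations are skipped, and rare slow paths may contribute too much to $\Expect[\tau]$. Both concern the event that $Z_k$ is small at a late time, and the following lemma removes both. In what follows, $b^+=\max\{b,0\}$, and $u\sim v$ means $u/v\to1$.

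\begin{lemma}
\label{lem:tail}
Under any observation control, for all $x\ge0$ and all integers $m\ge0$,
\[
\sum_{k\ge m}\Prob(Z_k\le x)\le\frac{2}{\rho}\,e^{x-qm}.
\]
\end{lemma}
\begin{IEEEproof}
The variable $1-p_k=1/(1+e^{Z_k})$ has mean $\Prob(\Gamma>k)\le e^{-qk}$. By Markov's inequality,
\[
\Prob(Z_k\le x)\le(1+e^x)e^{-qk}\le2e^{x-qk}.
\]
Sum over $k\ge m$, using $1-e^{-q}=\rho$.
\end{IEEEproof}

\subsection{$\mathrm{PFA}$ Analysis}
\label{sec:PFA}
Since $\{\tau=k\}$ is determined by $I_k$, we have the usual bound for $\gamma(a,b)$:
\begin{equation}
\label{eq:PFA}
\PFA=\sum_{k\ge1}\Expect[1-p_k;\ \tau=k]=\Expect\left[\frac{1}{1+e^{Z_\tau}};\ \tau<\infty\right]\le e^{-a}.
\end{equation}
This is all that the proof of optimality needs.

To cover the formulation in \cite{BVminimax} as well, we also derive the exact constant. For this we quote one textbook result, the overshoot theorem for random walks \cite[Ch.~2]{Woodroofe}, \cite[Ch.~VIII]{Siegmund}:
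\begin{quote}
If a random walk has i.i.d.\ non-arithmetic increments with finite positive mean, then its excess over a level $c$, at the first time it exceeds $c$, converges in distribution as $c\to\infty$. The limit has a continuous distribution function $R$ with $R(0)=0$.
\end{quote}

\begin{theorem}
\label{thm:PFA}
Suppose that $Y_1$ is non-arithmetic under $\Prob_1$. Let $R$ be the limiting overshoot distribution of $\sum_{k\le n}Y_k$ under $\Prob_1$, and let $\zeta=\int_0^\infty e^{-x}\,dR(x)$. Then for each fixed $b$,
\[
\PFA(\gamma(a,b))\sim\zeta e^{-a}\qquad\text{as } a\to\infty .
\]
\end{theorem}
\begin{IEEEproof}
The proof is in the appendix. No other proof in the paper uses this theorem.
\end{IEEEproof}

\subsection{Delay Analysis}
\label{sec:Delay}
We first bound the delay of an arbitrary policy from below.

\begin{lemma}
\label{lem:lower}
Every policy with $\PFA\le\alpha$ satisfies
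\[
\ADD\ge\frac{|\log\alpha|+\log(1-\pi_0)}{D+q}-\frac1\rho .
\]
\end{lemma}
\begin{IEEEproof}
Since $\Expect[\tau]\le\ADD+1/\rho$, we may assume that $\Expect[\tau]<\infty$. Note that $\tau$ is also a stopping time for the complete sequence $\{X_n\}$. Let
\[
\Lambda_n=\sum_{k=1}^n\indic_{\{\Gamma\le k\}}\log L(X_k).
\]
Given $\Gamma$, the law of $(X_1,\ldots,X_n)$ has density $e^{\Lambda_n}$ with respect to its law under $\Prob_\infty$. Thus $\Prob_\infty(\tau=n)\ge\Expect[e^{-\Lambda_n};\,\tau=n]$, and
\[
\alpha\ge\PFA=\sum_{n\ge0}\Prob(\Gamma>n)\,\Prob_\infty(\tau=n)\ge(1-\pi_0)\,\Expect\big[e^{-q\tau-\Lambda_\tau}\big].
\]
The event $\{\Gamma\le k\le\tau\}$ is determined by $\Gamma,X_1,\ldots,X_{k-1}$, and on this event the conditional density of $X_k$ given these variables is $f_1$. Therefore
\[
\Expect[\Lambda_\tau]=D\sum_{k\ge1}\Prob(\Gamma\le k\le\tau)\le D\,\Expect[\tau],
\]
where Fubini's theorem applies because $\Expect_1|\log L(X_1)|$ and $\Expect[\tau]$ are finite. Jensen's inequality now gives $\alpha\ge(1-\pi_0)e^{-(D+q)\Expect[\tau]}$. Take logarithms and use $\ADD\ge\Expect[\tau]-1/\rho$.
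\end{IEEEproof}

The two-threshold algorithm attains this bound to first order.

\begin{theorem}
\label{thm:delay}
Let $a\to\infty$, with $b$ fixed or, more generally, with $b^+=o(a)$. Then
\[
\ADD(\gamma(a,b))\sim\frac{a}{D+q}.
\]
\end{theorem}
\begin{IEEEproof}
The lower bound is Lemma~\ref{lem:lower} with $\alpha=e^{-a}$, by \eqref{eq:PFA}. For the upper bound, fix $\epsilon>0$ and set
\[
m=\lceil\epsilon a\rceil,\qquad n=\left\lceil\frac{(1+\epsilon)a}{D+q}\right\rceil,\qquad N=\left\lceil\frac aq\right\rceil .
\]
Let $G$ be the event that $\Gamma\le m$ and $Z_k>b^+$ for all $k\ge m$. By Lemma~\ref{lem:tail} with $x=b^+$,
\[
\Prob(G^c)\le e^{-qm}+\frac2\rho\,e^{b^+-qm}\to0 .
\]
On $G$ we have $Z_m>0$, and no observation is skipped after time $m$. So \eqref{eq:rec} gives $Z_{m+n}\ge Y_{m+1}+\cdots+Y_{m+n}$ on $G$. Given $\Gamma\le m$, these summands are i.i.d.\ with their $\Prob_1$ law. Since $a/n\le(D+q)/(1+\epsilon)$, the weak law of large numbers yields
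\[
\Prob(\tau>m+n)\le\Prob(G^c)+\Prob_1(Y_1+\cdots+Y_n\le a)\to0 .
\]
Finally, $\tau>k\ge1$ implies $Z_k\le a$. Lemma~\ref{lem:tail} with $x=a$ thus gives $\sum_{k\ge N}\Prob(\tau>k)\le2/\rho$, and
\[
\ADD\le\Expect[\tau]=\sum_{k\ge0}\Prob(\tau>k)\le m+n+N\,\Prob(\tau>m+n)+\frac2\rho .
\]
The last two terms are $o(a)$. Hence $\limsup\ADD/a\le\epsilon+(1+\epsilon)/(D+q)$, and we let $\epsilon\to0$.
\end{IEEEproof}

The conditional delay $\Expect[\tau-\Gamma\,|\,\tau\ge\Gamma]$ equals $\ADD/(1-\PFA)$, so it has the same asymptotics. This is the delay formula of \cite[Theorem 4]{BV}.

\subsection{A Bound on $\mathrm{ANO}$}
\label{sec:ANO}
It remains to see that a fixed lower threshold can meet the observation constraint.

\begin{lemma}
\label{lem:ANO}
For all real $a$ and $b$, we have $\ANO(\gamma(a,b))\le e^{-b}/\rho$.
\end{lemma}
\begin{IEEEproof}
Let $t$ be the least integer $k\ge0$ with $\Prob(\Gamma>k)\le1-B$. As long as nothing has been observed, $1-p_k=\Prob(\Gamma>k)$. Hence $S_k=0$ for $k\le t$, and
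\[
\ANO\le\sum_{k>t}\Prob(\Gamma>k)\le\frac{\Prob(\Gamma>t)}{\rho}\le\frac{1-B}{\rho}\le\frac{e^{-b}}{\rho}.
\]
\end{IEEEproof}

\section{Asymptotic Optimality of $\gamma(a,b)$}
\label{sec:Opt}
We can now prove the theorem of Banerjee and Veeravalli, in a form that does not depend on how the thresholds are calibrated.

\begin{theorem}
\label{thm:main}
Fix $\rho$ and $\beta>0$, and let $b_\beta=\log\frac{1}{\rho\beta}$.
\begin{enumerate}
\item For every $a$, $\ANO(\gamma(a,b_\beta))\le\beta$. For every $\alpha$, $\gamma(|\log\alpha|,b_\beta)\in\Delta(\alpha,\beta)$.
\item Let $a=a(\alpha,\beta)$ and $b=b(\alpha,\beta)$ be thresholds with $b^+=o(|\log\alpha|)$ as $\alpha\to0$. Suppose that either
\[
\text{(i) } a\sim|\log\alpha|,\qquad\text{or}\qquad\text{(ii) } a\le|\log\alpha| \text{ and } \PFA(\gamma(a,b))\le\alpha .
\]
Then, as $\alpha\to0$,
\[
\ADD(\gamma(a,b))\ \sim\inf_{\gamma\in\Delta(\alpha,\beta)}\ADD(\gamma)\ \sim\ \frac{|\log\alpha|}{D+|\log(1-\rho)|}.
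\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Part 1 follows from Lemma~\ref{lem:ANO} and \eqref{eq:PFA}. For part 2, write $\ell=|\log\alpha|/(D+q)$. By Lemma~\ref{lem:lower}, the infimum is at least $\ell-O(1)$. By part 1 and Theorem~\ref{thm:delay}, it is at most $\ell(1+o(1))$.

In case (i), Theorem~\ref{thm:delay} gives $\ADD(\gamma(a,b))\sim\ell$. In case (ii), Lemma~\ref{lem:lower} and the fact that $\tau$ is nondecreasing in $a$ give
\[
\ell-O(1)\le\ADD(\gamma(a,b))\le\ADD(\gamma(|\log\alpha|,b))\sim\ell .
\]
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 7]{BV}. There $b(\alpha,\beta)$ is the smallest lower threshold that meets the $\ANO$ constraint as $a\to\infty$. Since $b_\beta$ meets the constraint for every $a$, we have $b(\alpha,\beta)\le b_\beta$, so $b^+$ is bounded. The same holds if the constraint is imposed at the given $a$ and not in the limit. The upper threshold is left implicit in \cite{BV}. The choices $A=1-\alpha$, $a=|\log\alpha|$ and $a=\log(\zeta/\alpha)$ fall under (i). By \eqref{eq:PFA}, a threshold that gives $\PFA=\alpha$ exactly, or the smallest one that gives $\PFA\le\alpha$, falls under (ii).
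\end{remark}

\begin{remark}
Theorems~\ref{thm:PFA} and~\ref{thm:delay} include the case $b=-\infty$. They therefore show directly that $\gamma(a,b)$ and the Shiryaev algorithm have the same asymptotic $\PFA$ and $\ADD$. Together with Lemma~\ref{lem:ANO}, they give all the assertions of \cite[Theorem II.1]{BVminimax}, with no condition on the reverse divergence $\Expect_\infty[-\log L(X_1)]$.
\end{remark}

\begin{remark}
The constraint $\beta$ enters the proof of Theorem~\ref{thm:main} only through $b_\beta^+=o(|\log\alpha|)$. The theorem thus remains true if $\beta\to0$ with $|\log\beta|=o(|\log\alpha|)$.
\end{remark}

\section{Conclusions}
\label{sec:Conclusion}
We derived the asymptotic optimality of the two-threshold algorithm from Markov's inequality, the weak law of large numbers and Wald's lower bound argument. The observation control causes no difficulty because it cannot alter the mean of the posterior. We have not treated the finer approximations of \cite{BV} for small $\rho$, which serve to tune the thresholds and are not needed for optimality. Lemma~\ref{lem:tail} uses neither the independence of the observations nor the form of the control, so it may also be useful for other Bayesian problems with controlled sensing.

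\section*{Appendix to Section \ref{sec:PFA}}

\begin{IEEEproof}[Proof of Theorem \ref{thm:PFA}]
By Lemma~\ref{lem:tail}, $\tau<\infty$ a.s. By \eqref{eq:PFA}, $e^a\,\PFA=\Expect[1/(e^{-a}+e^{Z_\tau-a})]$, which differs from $\Expect[e^{-(Z_\tau-a)}]$ by at most $e^{-a}$. It is therefore enough to show that $\Expect[e^{-(Z_\tau-a)}]\to\zeta$.

Fix $\epsilon>0$. For an integer $m\ge1$, define the events
\[
F=\{\Gamma\le m,\ Z_m>qm/2\},\qquad H=F\cap\{Z_k>qk/2\ \text{ for all } k\ge m\}.
\]
Lemma~\ref{lem:tail} gives $\Prob(Z_k\le qk/2)\le(2/\rho)e^{-qk/2}$, which is summable. So we can fix $m$, not depending on $a$, such that
\[
\Prob(H^c)\le\epsilon,\qquad qm/2\ge b,\qquad\sum_{k\ge m}e^{-qk/2}\le\epsilon .
\]
On $F$, let $W_k=Z_m+Y_{m+1}+\cdots+Y_k$ for $k\ge m$. On $H$ no observation is skipped after time $m$, so \eqref{eq:rec} gives
\begin{equation}
\label{eq:close}
0\le Z_k-W_k=\sum_{i=m}^{k-1}\log\big(1+\rho e^{-Z_i}\big)\le\epsilon\qquad\text{for all } k\ge m .
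\end{equation}

On $F$, let $\sigma=\inf\{k\ge m:W_k>a-\epsilon\}$ and $\xi=W_\sigma-(a-\epsilon)$. Conditionally on $(\Gamma,Z_m)$, and on $F$, the process $W$ is a random walk whose increments have their $\Prob_1$ law. The overshoot theorem and bounded convergence show that, as $a\to\infty$,
\begin{equation}
\label{eq:xi}
\Expect[e^{-\xi};F]\to\zeta\,\Prob(F),\qquad \Prob(F\cap\{\xi\le\epsilon\})\to R(\epsilon)\,\Prob(F).
\end{equation}

Let $K=H\cap\{\max_{k\le m}Z_k\le a\}\cap\{\xi>\epsilon\}$. By \eqref{eq:xi}, $\limsup_{a\to\infty}\Prob(K^c)\le\epsilon+R(\epsilon)$. On $K$, \eqref{eq:close} shows that $Z_k\le a$ for all $k<\sigma$, and that $Z_\sigma\ge W_\sigma>a$. Hence on $K$ we have $\tau=\sigma$ and $\xi-\epsilon\le Z_\tau-a\le\xi$, so $|e^{-(Z_\tau-a)}-e^{-\xi}|\le\epsilon$. Both exponentials lie in $[0,1]$, and $K\subset F$. Therefore
\[
\big|\Expect[e^{-(Z_\tau-a)}]-\Expect[e^{-\xi};F]\big|\le\epsilon+\Prob(K^c).
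\]
Combining this with \eqref{eq:xi} and $\Prob(F^c)\le\epsilon$, we get
\[
\limsup_{a\to\infty}\big|\Expect[e^{-(Z_\tau-a)}]-\zeta\big|\le3\epsilon+R(\epsilon).
\]
The right side tends to $0$ as $\epsilon\to0$.
\end{IEEEproof}

\end{document}
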